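\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\G}{{\sf G}}
\newcommand{\La}{\Lambda_{\rm alg}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Finite quotients of singular moduli spaces\\ of sheaves on a $K3$ surface}
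\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold is called {\em irreducible hyperk\"ahler} if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. The classical examples are all obtained by resolving a singular symplectic variety. For Beauville's two series, this variety is a quotient by a finite group. For O'Grady's two examples, it is a moduli space of semistable sheaves.

O'Grady's tenfold \cite{OG} resolves the moduli space $M(2,0,4)$ of rank $2$ sheaves with $c_1=0$ and $c_2=4$ on a $K3$ surface. Kaledin and Lehn \cite{KL} proved that the next spaces $M(2,0,2k)$, $k\geq3$, have no symplectic resolution, even locally near their worst points. Choy and Kiem \cite{CK} found another proof of the global statement. Kaledin, Lehn and Sorger \cite{KLS} then treated all Mukai vectors of positive square, with a generic polarization, and Bellamy and Schedler \cite{BS} treated all quiver varieties. By a theorem of Namikawa \cite{N2}, it does not help to replace the moduli space by another birational model.

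\bigskip

These theorems leave open the possibility of combining the two constructions: one could divide the moduli space by a finite group, and resolve afterwards. A variety with no symplectic resolution can very well have a quotient which has one. Kaledin and Lehn noticed that the worst singularity of $M(2,0,6)$ behaves in this way, since it is a double cover of a resolvable singularity. Abuaf and Carini have constructed symplectic resolutions of quotients of Hitchin systems (see the introduction to \cite{Ca}).

Most recently, Carini \cite{Ca} has studied involutions with fixed loci of codimension $2$ on compact moduli spaces. Two of his examples, of dimensions $18$ and $20$, are birational to spaces considered in \cite{KLS}. The quotients have non-trivial crepant partial resolutions, although these are still singular. In the $18$-dimensional example, the involution is regular only for a non-generic polarization, so one should allow the group to act birationally. Indeed, O'Grady's sixfold is itself birational to the quotient of a manifold of $K3^{[3]}$ type by a birational involution \cite{MRS}.

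\bigskip

In this paper we prove that no hyperk\"ahler manifold arises from the unresolvable moduli spaces on a $K3$ surface in this way, for any finite group of birational transformations. We also prove a local statement: with two exceptions, the worst singularity remains unresolvable after passing to any finite quotient. The factoriality argument of \cite{KLS} does not apply to quotients, because they can be singular in codimension $2$. Most of our work consists in finding out when this happens.

\section{Main results}

Let $S$ be a complex projective $K3$ surface with Mukai lattice $\Lambda$. Let $v_0\in\Lambda$ be a primitive Mukai vector, positive in the sense of \cite[2.3]{KLS}. Throughout the paper,
\begin{equation}\label{setup}
v=rv_0,\qquad v_0^2=2k-2,\qquad r,k\geq2,\qquad (r,k)\neq(2,2).
\end{equation}
In particular, $v^2\geq16$. Let $M$ be the moduli space of sheaves with Mukai vector $v$ which are semistable for a $v$-generic polarization. Its dimension is $2N=v^2+2$. The spaces of \cite{KL} correspond to $r=2$ and $v_0=(1,0,1-k)$. The excluded pair $(2,2)$ is the one resolved by O'Grady.

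\begin{theorem}\label{main}
Let $\Gamma$ be any finite group of birational transformations of $M$. Then the quotient of $M$ by $\Gamma$ is not birational to a smooth projective holomorphically symplectic variety.
\end{theorem}

In other words, the field $\C(M)$ is not a finite Galois extension of the function field of a hyperk\"ahler manifold. For trivial $\Gamma$, this is the non-existence theorem of \cite{KL} and \cite{KLS}.

Call an automorphism of a symplectic variety a {\em reflection} if it has finite order, preserves the symplectic form, and its fixed locus has a component of codimension $2$. As in Verbitsky's theorem on linear quotients \cite{Ve}, a group which violates Theorem~\ref{main} has to be generated by reflections. The main step is therefore the following.

\begin{prop}\label{refl}
Let $\Gamma$ be a finite group of birational transformations of $M$ which preserve the symplectic form. Then $\Gamma$ acts biregularly on a projective symplectic variety $X$, birational to $M$, whose singular locus has codimension at least $4$. The subgroup generated by the reflections of $X$ is trivial if $(r-1)(k-1)\geq3$. It has order at most $2$ in the remaining cases $(r,k)=(2,3)$ and $(3,2)$.
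\end{prop}

Both exceptions occur, by the examples of Carini mentioned above. We will rule out a smooth resolution in these cases by an integrality argument.

To state the local result, let $\g=\mathfrak{sl}_r$ and $G=PGL(r)$, and let $V=\C^{2k}$ be a symplectic vector space. Put
$$
F=\Big\{(A_1,\dots,A_k,B_1,\dots,B_k)\in\g\otimes V\ \Big|\ \sum[A_i,B_i]=0\Big\},
\qquad P=F\git G.
$$
By formality (\cite{KL}, \cite{BZ}), the germ of $M$ at a point $E^{\oplus r}$ is isomorphic to the germ of $P\times V$ at $0$. Transposing all the matrices gives a symplectic involution $\tau$ of $P$. By an {\em orbifold resolution} we mean a projective crepant modification which has at worst quotient singularities.

\begin{theorem}\label{local}
Let $U$ be the analytic germ of $P\times\C^{2d}$ at $0$, with any symplectic form on its smooth part. Let $\Gamma$ be a finite group of symplectic automorphisms of $U$.
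\begin{enumerate}
\item If $(r-1)(k-1)\geq3$, then $U/\Gamma$ has no orbifold resolution. In particular, it has no projective symplectic resolution.
\item If $(r-1)(k-1)=2$ and $U/\Gamma$ has an orbifold resolution, then $\Gamma$ contains an element which is formally conjugate to $\tau\times\id$ at a general point of $0\times\C^{2d}$.
\end{enumerate}
\end{theorem}

The bound in (i) is sharp. For $(r,k)=(2,3)$, the quotient $P/\tau$ is the nilpotent orbit closure in $\ssp_6$ found in \cite{KL}, and it is resolved by the cotangent bundle of the Lagrangian Grassmannian. Thus for $k\geq3$, the worst singularity of $M(2,0,2k)$ has a resolvable finite quotient if and only if $k=3$.

Theorem~\ref{local} is proved in Section~\ref{local.sec}, which is independent of the rest. In Section~\ref{model.sec} we describe birational models of $M$ as moduli spaces of complexes. Proposition~\ref{refl} is proved in Section~\ref{refl.sec}, and Theorem~\ref{main} in Section~\ref{main.sec}. On the way we need a bound on the group of automorphisms acting trivially on $H^2$ (Proposition~\ref{aut}). Its proof uses different methods and is left to Section~\ref{aut.sec}.

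\section{Quotients of the most degenerate singularity}\label{local.sec}

The scheme $F$ is an irreducible complete intersection, regular in codimension $3$ \cite[Section 3]{KLS}. The variety $P$ is factorial and has symplectic singularities. Its smooth locus parametrizes the simple tuples, and the singular locus has codimension at least $4$ \cite{BS}.

The algebra $R=\C[P]$ is graded, with a Poisson bracket of degree $-2$. We have $R_1=0$, and $R_2=S^2V=\ssp(V)$ consists of the Hamiltonians for the action of $Sp(V)$.

\subsection{Graded reflections.}
Let $Q=\g^k\git G$, and let $q:P\to Q$ be the map which forgets the $B_i$. The algebra $\C[Q]$ is factorial, and it is the part of $R$ of degree $0$ in the $B_i$. Over the locus $Q^s$ of simple tuples, $q$ is the projection $T^*Q^s\to Q^s$.

\begin{lemma}\label{cot}
The points of $F$ where $A=(A_1,\dots,A_k)$ is not simple form a subset of codimension at least $2$. If $Z$ is a smooth symplectic subvariety of codimension $2$ in the smooth locus of $P$, then $q(Z)\cap Q^s$ has codimension at most $1$ in $Q^s$.
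\end{lemma}

\begin{proof}
Let $F'\subset F$ be the locus where the centralizer $\g_A$ is non-zero. The fiber of $F$ over $A$ has dimension $(k-1)\dim\g+\dim\g_A$. Hence
$$
\dim F'=(k-1)\dim\g+\dim\{(A,a)\mid 0\neq a\in\g_A\}.
$$
The elements $a$ of a given Jordan type, with $l$ distinct eigenvalues and orbits of dimension $o$, form a variety of dimension $o+l-1$. So the codimension of $F'$ is the minimum of the numbers $(k-1)o-l+1$. Since $o\geq2r-2$ and $l\leq r$, these are at least $(r-1)(2k-3)$. This is at least $3$ unless $(r,k)=(3,2)$. In that case $l=3$ forces $o=6$, and we again get at least $3$.

Outside $F'$, the map $F\to\g^k$ is a vector bundle over an open set. The non-simple $A$ have codimension at least $(r-1)(k-1)\geq2$ in $\g^k$. This proves the first claim.

A general point of $Z$ does not come from $F'$. Near this point, $P$ is isomorphic to an open subset of $T^*D$, where $D\subset\g^k$ is a slice to the free orbit of $A$. If the image of $Z$ in $D$ had codimension at least $2$, then $Z$ would be generically open in the preimage of a submanifold of $D$. It would then be coisotropic, and not symplectic. So the tuples $A$ which occur in $Z$ fill a subset of codimension at most $1$ in $\g^k$, and a general one is simple.
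\end{proof}

\begin{prop}\label{graded}
Let $\gamma$ be a reflection of $P$ which preserves the grading. Then $(r-1)(k-1)=2$ and $\gamma=\tau$.
\end{prop}

\begin{proof}
All automorphisms of $\ssp(V)$ are inner. So $\gamma=g\gamma_0$, where $g\in Sp(V)$ is semisimple and $\gamma_0$ is trivial on $R_2$. Thus $\gamma_0$ commutes with $Sp(V)$. After conjugation we may assume that $g={\rm diag}(g_1,\dots,g_k)\in GL(k)$. Then $\gamma$ preserves the degree in the $B_i$ and acts on $Q$. It is determined by this action, because a function of degree $j$ along the fibers of $T^*Q^s$ is determined by its $j$-fold brackets with $\C[Q]$.

By Lemma~\ref{cot}, $\gamma$ fixes pointwise a prime divisor $\{f=0\}\subset Q$ which meets $Q^s$. Here $f$ is homogeneous, and
\begin{equation}\label{div}
(\gamma-1)\C[Q]\subset(f),\qquad \gamma f=\zeta f,\quad\zeta\neq1.
\end{equation}
Since $\C[Q]_1=0$, the operator $\gamma-1$ has rank at most $1$ on $\C[Q]_2\oplus\C[Q]_3$.

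The eigenvalues of $\gamma$ on $\C[Q]_2$ are the $g_ig_j$ with $i\leq j$. Therefore either $g=\pm1$, or $k=2$ and $g=\pm{\rm diag}(1,-1)$. In the second case $r\geq3$, and $\gamma$ acts on $\C[Q]_3=S^3\C^2$ with eigenvalues $c,c,-c,-c$ for some $c$. This is impossible. So $\gamma$ is trivial on $R_2$ and commutes with $Sp(V)$. It follows that $f$ is invariant under $SL(k)$.

If $r\geq3$, then $\gamma$ acts by a scalar on the submodule $S^3V\subset R_3$ generated by $\tr A_1^3$. The scalar is $1$ by the bound on the rank. Hence $\gamma$ commutes with the Hamiltonian vector field of $\tr A_1^2B_1$. Up to sign, this induces on $Q$ the vector field
$$
\xi:\qquad \dot A_1=A_1^2-\tfrac1r\tr A_1^2,\qquad \dot A_i=0\quad(i>1).
$$

Suppose that $k\geq3$. The function $f$ has the same degree $e\geq1$ in each $A_i$. So it vanishes to order at least $e(k-2)$ at a simple tuple $(A_1,A_2,0,\dots,0)$. But the fixed locus of $\gamma$ in $Q^s$ is smooth. Hence $k=3$, $e=1$, and we may take $f=\tr A_1[A_2,A_3]$. If $r\geq3$, then $\xi f=\tr A_1^2[A_2,A_3]$ is a non-zero eigenvector of degree $4$ with eigenvalue $\zeta$. It is not divisible by $f$, which contradicts \eqref{div}. So $r=2$. Now $\C[Q]$ is generated by $\C[Q]_2$ and $f$, and $f^2$ is a multiple of the Gram determinant of the $A_i$. Thus $\zeta=-1$ and $\gamma=\tau$.

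Suppose that $k=2$, so that $r\geq3$. Applying $\xi$ repeatedly to $\tr A_1^2$, we see that $\gamma$ fixes every $\tr A_1^j$. By $GL(2)$-equivariance, it preserves the polynomial $\det(z-xA_1-yA_2)$. A general such polynomial defines a general plane curve $C$ of degree $r$. The corresponding fiber in $Q$ is $\Pic^{g(C)-1}(C)\setminus\Theta$, and $\tau$ acts on it by $L\mapsto K_C\otimes L^{-1}$ \cite[Section 3]{Be}. An automorphism of this fiber extends to the Jacobian and preserves $\Theta$. Since $C$ is general, it is $\id$ or $\tau$ by the Torelli theorem. Hence $\gamma=\tau$.

Finally, a simple pair is fixed by $\tau$ exactly when it is self-adjoint for a non-degenerate symmetric or skew form. The two loci have codimensions $\frac12(r-1)(r-2)$ and $\frac12(r+1)(r+2)$ in $Q^s$. So there is a fixed divisor only for $r=3$.
\end{proof}

\subsection{Linearization.}
Let $\A=\C[P\times\C^{2d}]$, with Euler vector field $e$ and standard symplectic form $\omega$ of weight $2$. Let $\widehat\A$ be its completion at $0$, with maximal ideal $\mathfrak m$. The next lemma is a variant of Namikawa's Darboux theorem \cite{N3}.

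\begin{lemma}\label{lin}
Let a finite group $\Gamma$ act on $\widehat\A$ preserving a symplectic form $\omega'$. After a formal change of coordinates, $\omega'=\omega$, and $\Gamma$ acts by the product of a graded action on $P$ and a linear action on $\C^{2d}$.
\end{lemma}

\begin{proof}
On a complete intersection which is regular in codimension $p+1$, the sheaf $\Omega^p$ is reflexive \cite[Section 9]{Ku}. By Lemma~\ref{cot}, it follows that for $p\leq2$, every $p$-form on the smooth part of $P\times\C^{2d}$ pulls back to the restriction of a polynomial form to $F\times\C^{2d}$. So the weights of such forms are at least $p$. By Cartan's formula, closed $1$-forms and $2$-forms are exact.

Write $\omega'=\omega_2+\omega_3+\cdots$ according to weights. The top powers of $\omega'$ and $\omega$ differ by a unit, so $\omega_2$ is symplectic. Every closed $2$-form of weight $j$ is therefore the Lie derivative of $\omega_2$ along a vector field of degree $j-2$. For $j>2$, the exponentials of these fields remove the higher terms of $\omega'$ one by one. For $j=2$, we see that the graded automorphism group has open orbits on the set of symplectic forms of weight $2$. This set is Zariski open in a vector space, so it is a single orbit. Thus we may assume that $\omega'=\omega$.

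The subspace $\widehat\A_{\geq2}$ consists of the $H\in\mathfrak m$ with $\{H,\widehat\A\}\subset\mathfrak m$. The Lie algebra $\A_2=\ssp(V)\oplus\ssp_{2d}$ is semisimple and acts faithfully on $\mathfrak m/\mathfrak m^2$. Hence $\widehat\A_{\geq3}$ is the largest Lie ideal of $\widehat\A_{\geq2}$ which acts nilpotently on $\mathfrak m/\mathfrak m^2$. So $\Gamma$ preserves both subspaces.

Let $e'$ be the average of $e$ over $\Gamma$. Then $e'-e$ preserves $\omega$ and $\mathfrak m$, so it has a Hamiltonian $H\in\widehat\A_{\geq2}$. Both $e$ and $e'$ act by $2$ on $\widehat\A_{\geq2}/\widehat\A_{\geq3}$. Therefore the quadratic part of $H$ is central in $\A_2$, hence zero. The higher terms of $H$ are removed one by one by conjugating with exponentials of Hamiltonian fields. After this, $\Gamma$ commutes with $e$. It then preserves the grading, the subspace $\A_1$, and the Poisson centralizer $R$ of $\A_1$.
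\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The group $\Gamma$ preserves $0\times\C^{2d}$, the smallest stratum of the stratification by iterated singular loci. Move to a general point of this stratum, and replace $\Gamma$ by its stabilizer. Then $\Gamma$ fixes the stratum pointwise. By Lemma~\ref{lin}, it is formally conjugate to a group of graded automorphisms of $P$. By Artin approximation, $U/\Gamma$ is isomorphic to the germ of $(P/\Gamma)\times\C^{2d}$. In view of Proposition~\ref{graded}, it suffices to show that there is no orbifold resolution when $\Gamma$ contains no reflections.

In this case $U/\Gamma$ is singular in codimension at least $4$, hence terminal \cite{N1}. The class group of $(P/\Gamma)\times\C^{2d}$ is finite. For a positively graded ring with rational singularities, the class group does not change under completion \cite{Fl}. So the germ $U/\Gamma$ is $\Q$-factorial. A projective crepant modification of $U/\Gamma$ is therefore small, and then it is an isomorphism.

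Thus an orbifold resolution exists only if $U/\Gamma$ has quotient singularities. Then so does $U$, which covers it without ramification in codimension $1$. But at a general singular point, $P$ is the product of a smooth germ and the minimal nilpotent orbit closure in $\mathfrak{sl}_n$, with $n=2(r-1)(k-1)\geq4$. This has a small projective resolution $T^*{\mathbb P}^{n-1}$, so it is not a quotient singularity.
\end{proof}

\section{Birational models of the moduli space}\label{model.sec}

\subsection{Generalities.}\label{gen}
We first list the known results that we use. Let $\La\subset\Lambda$ be the algebraic part. Its form has exactly two positive directions.

\medskip\noindent(a) (\cite{KLS}, \cite{PR1}, \cite{PR2}.) The variety $M$ is projective, symplectic, locally factorial and terminal. Its smooth locus is the stable locus $M^s$. This is simply connected, and its algebra of holomorphic forms is generated by the symplectic form $\omega$. The Mukai map identifies $v^\perp\subset\Lambda$ with $H^2(M,\Z)$, which injects into $H^2(M^s,\Z)$, and
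\begin{equation}\label{fujiki}
\int_Mx^{2N}=\frac{(2N)!}{2^NN!}\,\langle x,x\rangle^N .
\end{equation}
Any two moduli spaces with the same $(r,k)$ are connected by a chain of isomorphisms and locally trivial projective families.

\medskip\noindent(b) (\cite{N2}, \cite[Sections 5 and 6]{BL}, \cite{OPR}.) Birational projective primitive symplectic varieties which are $\Q$-factorial and terminal are locally trivial deformations of each other. The birational map acts on $H^2$ as a parallel transport. In particular, if one variety is smooth, then so is the other. The locally trivial monodromy group of $M$ acts on the discriminant group of $v^\perp$ by $\pm1$. On any of these varieties, of dimension $2N$, an isotropic class $x\in H^2$ satisfies the Bogomolov--Verbitsky relation $x^{N+1}=0$ after pullback to a resolution.

\medskip\noindent(c) (\cite{Br}, \cite{Ha}, \cite{Hu}.) Let $\Stab^\dagger$ be the distinguished component of the space of stability conditions on $D^b(S)$. Write central charges as $\langle-,h+iu\rangle$ with $h,u\in\La\otimes\R$. Then $\Stab^\dagger$ is a Galois covering of the set of pairs $(h,u)$ which span a positive plane, suitably oriented and not orthogonal to any $(-2)$-class in $\La$. The deck transformations are the autoequivalences which preserve $\Stab^\dagger$ and act trivially on $\Lambda$. Every orientation-preserving Hodge isometry of $\Lambda$ is induced by an autoequivalence which preserves $\Stab^\dagger$.

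\medskip\noindent(d) (\cite{BM1}, \cite{BM2}, \cite{AHH}.) We only consider semistable objects of phase $\frac12$. Their classes $a$ satisfy $\langle a,h\rangle=0$ and $\langle a,u\rangle>0$. For $\sigma\in\Stab^\dagger$ and such a class $a$, there is a proper good moduli space $M_\sigma(a)$. It is non-empty if $a^2\geq-2$, and it depends only on the position of $\sigma$ with respect to a locally finite set of walls. For generic $\sigma$, the space $M_\sigma(v)$ is projective and the class $h$ is ample on it. (This fixes the sign of the Mukai map.) If $\sigma_+$ is generic and close to $\sigma$, then $h$ is nef on $M_{\sigma_+}(v)$, and it vanishes exactly on the curves contracted by $M_{\sigma_+}(v)\to M_\sigma(v)$.

\medskip\noindent(e) Near a polystable object $E$ of class $a$, the moduli stack and the moduli space are modelled on those of the preprojective algebra of the $\Ext$-quiver of $E$ (\cite{AS}, \cite{Da}). So \cite[Theorems 1.2 and 5.6]{CB} and \cite{BS} give the following criterion. Suppose that
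\begin{equation}\label{cb}
\langle b,a-b\rangle\geq2
\end{equation}
for the class $b$ of every proper non-zero direct summand of $E$. Then near $E$, stable objects are dense in the stack, and $M_\sigma(a)$ is normal of dimension $a^2+2$, with symplectic singularities. The sums of stable objects of classes $b_1,\dots,b_l$ depend on at most $\sum(b_i^2+2)$ parameters. Hence they form a locus of codimension at least
\begin{equation}\label{codim}
2+\sum_{i=1}^l\big(\langle b_i,a-b_i\rangle-2\big).
\end{equation}

\subsection{A chamber of stability conditions.}
What follows adapts the wall-crossing analysis of Bayer and Macr\`\i\ \cite{BM2} to our non-primitive vector $v$.

Call $s\in\La$ a {\em root} if $s^2=-2$ and $\langle s,v\rangle=0$. Call $w\in\La$ {\em special} if $w^2=0$ and $\langle w,v_0\rangle=1$. For $h\in(\La\cap v^\perp)\otimes\R$ with $h^2>0$, put $\Lambda_h=\La\cap h^\perp$. The form is negative definite on $\Lambda_h\cap v^\perp$. So $b^2v^2\leq\langle b,v\rangle^2$ for $b\in\Lambda_h$, with equality only if $b$ is proportional to $v$.

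\begin{lemma}\label{arith}
Let $a=mv_0$ with $m\geq1$. Let $b\in\Lambda_h$ satisfy $0<\langle b,a\rangle\leq a^2/2$, and put $c=\langle b,a-b\rangle$.
\begin{enumerate}
\item We have $c\geq2$, unless $m=1$ and $b$ is special.
\item If $m=r$, then either $c\geq4$, or $b$ is special and $c=r$.
\item The difference of two distinct special classes in $\Lambda_h$ is a root. If $k=2$ and $\Lambda_h$ contains a special class, then it contains a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\langle b,a\rangle$, a multiple of $m$. Then $c=x-b^2$ and $b^2\leq x^2/a^2\leq x/2$. So $c\geq x/2$ and $c\equiv x \pmod 2$. If $c=1$, then $x=1$ and $b^2=0$. This proves (i).

Let $m=r$ and $c\leq3$. Then $x\leq5$, so $b^2\leq25/16$, and hence $b^2\leq0$. Thus $2\leq x\leq c\leq3$. By parity, $x=c=r$ and $b^2=0$. This proves (ii).

For special $w\neq w'$ we have $2\langle w,w'\rangle=(w+w')^2\leq4/v_0^2\leq2$. Also $-2\langle w,w'\rangle=(w-w')^2<0$. So $w-w'$ is a root. If $k=2$, we can take $w'=v_0-w$.
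\end{proof}

Note that $c$ does not change when $b$ is replaced by $a-b$.

The space $M$ is of the form $M_\sigma(v)$ for a generic $\sigma\in\Stab^\dagger$. Using the action of $\widetilde{GL}{}^+_2(\R)$ and a small perturbation, we may assume that its central charge is $\langle-,h_0+iu\rangle$, with $\langle h_0,u\rangle=0$ and $\Lambda_{h_0}=\Z v_0$. Move $u$ to $v$ along a segment. Since $\Lambda_{h_0}=\Z v_0$, this path lifts to $\Stab^\dagger$ and crosses no wall for $v$. So we may assume that $u=v$.

Remove from the positive cone of $(\La\cap v^\perp)\otimes\R$ the hyperplanes orthogonal to the roots. If $r=2$, also remove those orthogonal to the special classes. These hyperplanes are locally finite. Let $\Ch$ be the connected component which contains $h_0$. It is convex, so by (c) we obtain a continuous family of stability conditions $\sigma_h$, $h\in\Ch$, with central charges $\langle-,h+iv\rangle$. We write $M_h(a)$ for $M_{\sigma_h}(a)$.

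\begin{lemma}\label{models}
Let $h\in\Ch$.
\begin{enumerate}
\item Stable objects are dense in $M_h(mv_0)$ for $m\geq2$. If $r=2$ or $k=2$, this also holds for $m=1$.
\item The complement of the stable locus in $M_h(v)$ has codimension at least $4$. If $r=2$ or $k=2$, it has codimension at least $6$.
\item The varieties $M_h(v)$ and $M$ have a common open set of stable objects, with complements of codimension at least $2$. If $h$ is rational, then $M_h(v)$ is projective, with ample class $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $b$ of a semistable object of phase $\frac12$ lies in $\Lambda_h$ and has $\langle b,v\rangle>0$. If $r=2$ or $k=2$, then $\Lambda_h$ has no special classes, by the definition of $\Ch$ and Lemma~\ref{arith}~(iii). So (i) and (ii) follow from Lemma~\ref{arith}, \eqref{cb} and \eqref{codim}.

By (ii) and \cite{N1}, $M_h(v)$ is terminal. For generic $h_+$ close to $h$, the crepant birational morphism $M_{h_+}(v)\to M_h(v)$ is therefore small. A path from $h_0$ to $h$ meets finitely many walls, and this gives the first claim of (iii). For rational $h$, the class $h$ is nef and big on $M_{h_+}(v)$, hence semiample. By (d), its ample model is the normal variety $M_h(v)$.
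\end{proof}

For generic $h_+\in\Ch$, every class in $\La\cap v^\perp$ defines a line bundle on $M_{h_+}(v)$. So this variety is $\Q$-factorial and terminal. By (b), its second cohomology is again $v^\perp$, and \eqref{fujiki} holds on it.

\begin{lemma}\label{movable}
The interior of the movable cone of $M$ is contained in $\Ch$.
\end{lemma}

\begin{proof}
This interior is an open convex subset of the positive cone, and it contains $h_0$. So it suffices to show that it does not contain a very general point $h$ of a facet of $\Ch$. Let the facet be orthogonal to $b_0$, where $b_0$ is a root or, if $r=2$, a special class. Then $\Lambda_h$ has rank $2$.

Suppose that $b_0$ is special. Then $\Lambda_h=\Z v_0+\Z b_0$, and $\Lambda_h\cap v^\perp$ is generated by a class of square $-v_0^2\leq-4$. So $\Lambda_h$ has no roots, and no other special classes. In this case put $u=v$.

Suppose that $b_0$ is a root. Choose $u\in\Lambda_h\otimes\R$ very close to $v$, with $\langle b_0,u\rangle>0$. Then every $b\in\Lambda_h$ with $b^2\geq-2$ and $\langle b,u\rangle>0$ either equals $b_0$ or has $\langle b,v\rangle>0$.

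In both cases, take a very general $h_+\in\Ch$ close to $h$. Starting from $\sigma_{h_+}$, move first $v$ to $u$ and then $h_+$ to $h$. We arrive at a stability condition $\sigma$ and a morphism $M_{h_+}(v)\to M_\sigma(v)$.

Put $c(b)=\langle b,v-b\rangle$. For a root we have $c(jb_0)=2j^2$. Together with Lemma~\ref{arith}~(ii), this shows the following. If $b$ and $v-b$ are classes of non-zero $\sigma$-semistable objects of phase $\frac12$, then $c(b)\geq2$, with equality only for $b=b_0$ and $b=v-b_0$. By \eqref{cb}, our morphism is birational.

Every $\sigma$-semistable object of class $b_0$ is stable, as one sees by pairing its factors with $v_0$. If $v-b_0=b+b'$ is a sum of two classes of non-zero semistable objects, then
$$
2\langle b,b'\rangle=c(b)+c(b')-c(b_0)\geq3,
$$
because $v\neq3b_0$. By \eqref{cb}, there is also a stable object of class $v-b_0$. Since $c(b_0)=2$, the space $M_\sigma(v)$ has a transversal $A_1$ singularity at the sum of these two stable objects.

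As $M_{h_+}(v)$ is terminal, our morphism contracts a divisor. A general contracted curve in this divisor has non-negative degree on every movable class, and degree $0$ on $h$. So $h$ is not in the interior of the movable cone.
\end{proof}

\section{Reflections of the moduli space}\label{refl.sec}

\subsection{Automorphisms induced by functors.}
Fix a rational $h\in\Ch$ and a generic $h_+$ close to it. Put $X=M_h(v)$ and $X_+=M_{h_+}(v)$.

We consider exact autoequivalences $\Phi$ of $D^b(S)$, both covariant and contravariant, and put $\epsilon(\Phi)=1$ and $-1$ respectively. A contravariant $\Phi$ acts on stability conditions by sending objects of phase $\phi$ to objects of phase $1-\phi$. The derived dual preserves $\Stab^\dagger$ under this action, since it takes skyscraper sheaves to shifted skyscraper sheaves.

Let $\G$ be the group of those $\Phi$ which fix $\sigma_h$ and $v$, and act on $H^{2,0}(S)$ by $\epsilon(\Phi)$. Such a functor induces a symplectic automorphism $\gamma_\Phi$ of $X$, and also an automorphism of $M_h(v_0)$. If $\Phi$ acts on $\Lambda$ by $g$, then these automorphisms act on the Mukai classes $v^\perp$ by $\epsilon(\Phi)g$.

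\begin{lemma}\label{lift}
Let $\varphi$ be an isometry of $v^\perp$ which fixes $h$ and $\omega$, and acts on the discriminant group by $\epsilon=\pm1$. Then $\varphi$ is the action of $\gamma_\Phi$ for some $\Phi\in\G$ with $\epsilon(\Phi)=\epsilon$. A covariant $\Phi\in\G$ which acts trivially on $v^\perp$ is the identity.
\end{lemma}

\begin{proof}
The isometry $\epsilon\varphi$ extends to a Hodge isometry $g$ of $\Lambda$ with $g(v)=v$. It preserves the orientation of positive $4$-spaces if $\epsilon=1$. If $\epsilon=-1$, it reverses this orientation, as does the derived dual. By (c), $g$ is induced by a functor $\Phi$ of sign $\epsilon$ which preserves $\Stab^\dagger$. Since $g(h)=\epsilon h$, the stability conditions $\Phi(\sigma_h)$ and $\sigma_h$ have the same central charge. Composing $\Phi$ with a deck transformation, we obtain an element of $\G$. The last claim holds because deck transformations act freely.
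\end{proof}

To recover a birational map from its action on $v^\perp$, we need the following fact. It is proved in Section~\ref{aut.sec}.

\begin{prop}\label{aut}
The group $\Aut_0(M)$ of automorphisms which act trivially on $H^2(M,\Z)$ is trivial for $k\geq3$. It has order at most $2$ for $k=2$.
\end{prop}

\subsection{Covariant functors.}
Here the obstruction to being a reflection comes from the Bogomolov--Verbitsky relation.

\begin{lemma}\label{cov}
Let $\Phi\in\G$ be covariant. Assume that $\gamma_\Phi$ fixes pointwise an irreducible subvariety $Z\subset X$ of codimension $2$. Then $\Phi$ is the identity.
\end{lemma}

\begin{proof}
Let $g$ be the action of $\Phi$ on $\Lambda$. Let $K$ be the orthogonal complement of its invariants. This is a negative definite sublattice of $\Lambda_h\cap v^\perp$. By Lemma~\ref{lift}, it suffices to derive a contradiction from $K\neq0$.

Let $X_1\subset X$ be the open set of polystable objects all of whose stable factors have classes orthogonal to $K$. We claim that
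\begin{equation}\label{small}
\dim(Z\setminus X_1)\leq2N-8.
\end{equation}
Take a point of $Z\setminus X_1$, with stable factors of classes $b_1,\dots,b_l$, and put $c_i=\langle b_i,v-b_i\rangle$. By Lemma~\ref{arith}~(ii), all $c_i\geq3$. The isometry $g$ permutes the $b_i$ and moves one of them, say $gb_1=b_2\neq b_1$. If $l=2$, then $c_1=c_2=\langle b_1,b_2\rangle>v^2/4\geq4$, so \eqref{codim} is at least $8$. Let $l\geq3$. By Lemma~\ref{arith}~(iii), the classes $b_1$ and $b_2$ are not special. Hence $c_1=c_2\geq4$, and \eqref{codim} is at least $7$. It is even, so \eqref{small} follows.

For $\beta\in K$, consider the determinant line bundle of class $\beta$ on the moduli stack. The automorphism groups of the polystable objects in $X_1$ act trivially on its fibers. So it descends to a line bundle $L_\beta$ on $X_1$, and $\gamma_\Phi^*L_{g\beta}\cong L_\beta$. Take $\beta\neq0$ and put $\alpha=g\beta-\beta\neq0$. Then $L_\alpha$ is trivial on $Z\cap X_1$.

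Let $Z_+\subset X_+$ be the strict transform of $Z$. The class $\alpha|_{Z_+}$ is represented by a divisor lying over $Z\setminus X_1$. The class $h$ comes from $X$. By \eqref{small}, $\int_{Z_+}\alpha^jh^{2N-2-j}=0$ for $1\leq j\leq5$. Therefore the polynomial
$$
p(t)=\int_{Z_+}(h+t\alpha)^{2N-2}
$$
is congruent to $p(0)>0$ modulo $t^6$.

On the other hand, $\langle h+t\alpha,h+t\alpha\rangle$ is a multiple of $1-\lambda t^2$, with $\lambda>0$. At each of its two zeros we have $(h+t\alpha)^{N+1}=0$ on a resolution of $X_+$, by (b). So $p$ vanishes there to order at least $N-2$. Thus $p(t)(1-\lambda t^2)^{2-N}$ is a polynomial of degree at most $2$. But its coefficient of $t^4$ is $p(0)\binom{N-1}{2}\lambda^2\neq0$.
\end{proof}

\subsection{Contravariant functors.}
For a contravariant involution, the trace on the tangent space at a fixed point is governed by a {\em linear} function of the Mukai vector. The dimension is a quadratic function, and this will conflict with the divisibility of $v$.

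\begin{lemma}\label{trace}
Let $\Phi\in\G$ be contravariant, with $\Phi^2\cong\id$. There is a linear form $\ell$ on $\La$ with the following properties.
\begin{enumerate}
\item If $E$ is a $\sigma_h$-stable object of class $a=mv_0$, then $|\ell(a)|\leq a^2+4$. If moreover $\Phi E\not\cong E$, then $|\ell(a)|\leq a^2$.
\item If $E\in X$ is a stable fixed point of $\gamma=\gamma_\Phi$, then
$$
\pm\ell(v)=2+\tr\big(d\gamma|_{T_EX}\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Orlov's theorem there is a unique kernel $\K\in D^b(S\times S)$ with
$$
\Hom^*(E',\Phi E)=\Hom^*(E\boxtimes E',\K).
$$
Let $s$ be the involution of $S\times S$ which exchanges the factors. The kernel $s^*\K$ corresponds to $\Phi^{-1}$, so $s^*\K\cong\K$. Since $\K$ is simple, it admits an $s$-linearization. So $s$ acts on $\Hom^*(E\boxtimes E,\K)$ for every $E$.

By the holomorphic Lefschetz formula, the supertrace of this action is an integral over the diagonal. It involves $E$ only through the equivariant Chern character of $E^\vee\boxtimes E^\vee$ along the diagonal. This is the Chern character of the Adams operation $S^2E^\vee-\Lambda^2E^\vee$, and it is linear in the Mukai vector of $E$. Define $\ell(v(E))$ to be the supertrace.

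In (i), $E$ and $\Phi E$ are stable of the same phase and class. The total dimension of $\Hom^*(E,\Phi E)$ is $a^2+4$ if they are isomorphic, and $a^2$ otherwise. This gives the bounds.

In (ii), let $\psi:E\boxtimes E\to\K$ correspond to an isomorphism $E\cong\Phi E$. Then $s\psi=\eta\psi$ with $\eta=\pm1$. The map $x\mapsto\psi\circ(1\boxtimes x)$ identifies $\Ext^*(E,E)$ with $\Hom^*(E\boxtimes E,\K)$, and $s$ sends this element to $\eta\,\psi\circ(x\boxtimes1)$.

For $x\in\Ext^1(E,E)$, write $x'=d\gamma(x)$. The map $\psi$ extends to the first order deformation of $E\boxtimes E$ given by $(x,x')$. This means that
$$
\psi\circ(x\boxtimes1)=-\psi\circ(1\boxtimes x').
$$
So $s$ acts on $\Ext^1(E,E)$ by $-\eta\,d\gamma$. Applying this relation twice, with the sign rule, gives
$$
\psi\circ(xy\boxtimes1)=-\psi\circ(1\boxtimes y'x')=\psi\circ(1\boxtimes xy).
$$
The last equality holds because the product on $\Ext^1(E,E)$ is the symplectic form, and $\gamma$ preserves it. Thus $s$ acts by $\eta$ on both $\Ext^0$ and $\Ext^2$. The supertrace is $\eta(2+\tr d\gamma)$.
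\end{proof}

\begin{proof}[Proof of Proposition~\ref{refl}]
Let $T\subset v^\perp$ be the lattice of $\Gamma$-invariant classes. The sum of the translates of an ample class lies in the interior of the movable cone. By Lemma~\ref{movable}, we can choose a rational $\Gamma$-invariant $h\in\Ch$. Let $X=M_h(v)$. By Lemma~\ref{models}, it is projective and singular in codimension at least $4$.

{\em Every element of $\Gamma$ is of the form $\gamma_\Phi$.} By (b) and Lemma~\ref{lift}, it agrees with some $\gamma_\Phi$ up to a birational map which is trivial on $H^2(M,\Z)$. Such a map preserves an ample class, so it lies in $\Aut_0(M)$. For $k\geq3$ we are done by Proposition~\ref{aut}.

For $k=2$, the discriminant group is $\Z/2\Z$. So Lemma~\ref{lift} gives a contravariant $\Phi_0\in\G$ with $\gamma_{\Phi_0}\in\Aut_0(M)$ and $\Phi_0^2\cong\id$. There are stable objects of class $v_0$, so Lemma~\ref{trace}~(i) gives $|\ell(v)|\leq6r$. If $\gamma_{\Phi_0}$ were the identity, Lemma~\ref{trace}~(ii) would give $|\ell(v)|=2r^2+4$. This is impossible for $r\geq3$. So $\gamma_{\Phi_0}$ generates $\Aut_0(M)$, and the claim follows. In particular, $\Gamma$ acts biregularly on $X$.

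{\em Reflections occur only in two cases.} Let $\gamma=\gamma_\Phi$ be a reflection. By Lemma~\ref{cov}, $\Phi$ is contravariant and $\Phi^2\cong\id$. At a general point of a fixed component of codimension $2$, we have $\tr d\gamma=2N-4=v^2-2$. Hence $|\ell(v)|=v^2$, that is,
\begin{equation}\label{ell}
|\ell(v_0)|=rv_0^2 .
\end{equation}
Apply Lemma~\ref{trace}~(i) to a stable object of class $2v_0$. We get $2rv_0^2\leq4v_0^2+4$, or $(r-2)(k-1)\leq1$. So $r=2$ or $k=2$. By Lemma~\ref{models}, there are then stable objects of class $v_0$. Applying Lemma~\ref{trace}~(i) to them, we get $rv_0^2\leq v_0^2+4$, or $(r-1)(k-1)\leq2$. We also see from \eqref{ell} that $\Phi$ fixes {\em every} stable object of class $v_0$.

{\em The two cases.} Let $(r,k)$ be $(2,3)$ or $(3,2)$, and let $\Gamma'\subset\Gamma$ be generated by the reflections. The variety $W=M_{h_+}(v_0)$ is a hyperk\"ahler manifold with $H^2(W,\Z)=v^\perp$. It is a symplectic resolution of $M_h(v_0)$. Let $K\subset v^\perp\otimes\Q$ be the kernel of the restriction to the $\sigma_h$-stable locus. It is spanned by the exceptional divisors, so it is negative definite. We have just seen that $\Gamma'$ acts trivially on $(v^\perp\otimes\Q)/K$, hence on $K^\perp$.

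Symplectic resolutions are semismall \cite{Ka}, so the exceptional divisors lie over strata of codimension $2$. By \eqref{codim} and Lemma~\ref{arith}~(i), every factor $b$ of such a stratum has $\langle b,v_0-b\rangle=2$. Thus $\langle b,v_0\rangle$ is even and lies strictly between $0$ and $v_0^2$. For $k=2$ this is impossible. Then $K=0$ and $\Gamma'\subset\Aut_0(M)$, so $|\Gamma'|\leq2$.

For $k=3$ we get $\langle b,v_0\rangle=2$ and $b^2=0$. Let $b'\neq b$ be another such class in $\Lambda_h$. Since $b-b'$ is not a root, $\langle b,b'\rangle\geq2$. Then $b+b'-v_0\in\Lambda_h\cap v^\perp$ has non-negative square, so $b'=v_0-b$. The classes $b$ and $b'$ are primitive, as $\Lambda_h$ has no special classes. So there is at most one stratum of codimension $2$. It is open in a product of two $K3$ surfaces, and has transversal type $A_1$. Hence $\dim K\leq1$. By Proposition~\ref{aut}, $\Gamma'$ acts faithfully on $v^\perp$, and again $|\Gamma'|\leq2$.
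\end{proof}

\section{Existence of resolutions}\label{main.sec}

It remains to pass from $\Gamma$ to its reflections, and to exclude the two involutions. For the latter we use the fact that the Riemann--Roch polynomial of a hyperk\"ahler manifold takes integer values. A divisibility condition of this kind was used by Debarre, Huybrechts, Macr\`\i\ and Voisin \cite{DHMV}.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the quotient is birational to a smooth projective symplectic variety. Its symplectic form pulls back to a multiple of $\omega$, so $\Gamma$ preserves $\omega$. We keep the notation $T$, $h$, $X$, $\Gamma'$ from the proof of Proposition~\ref{refl}.

The hyperplanes orthogonal to the classes $b\in\La\setminus\Z v_0$ with $b^2\geq-2$ and $0<\langle b,v\rangle<v^2$ are locally finite in $\Ch$. Choose $h$ general among the invariant rational classes. Then the stable factors of all points of $X$ are orthogonal to $T$. So the algebraic classes in $T$ descend to $X$, and all of $T$ vanishes on the curves contracted by $X_+\to X$. Since the singularities are rational, it follows that $T\subset H^2(X,\Q)$ \cite[12.1.3]{KM}.

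Let $\pi:Y\to X/\Gamma$ be a projective $\Q$-factorial terminalization. By (b), $Y$ is smooth. By (a), its algebra of holomorphic forms is generated by the symplectic form. Hence $Y$ is an irreducible hyperk\"ahler manifold \cite[Proposition A.1]{HN}. The map $\pi$ is semismall.

Outside a subset of codimension at least $4$, the variety $X$ is smooth and all stabilizers lie in $\Gamma'$. So $X/\Gamma'\to X/\Gamma$ is \'etale outside a subset of codimension at least $4$. The preimage of this subset in $Y$ has codimension at least $2$, and $Y$ is simply connected. Therefore $\Gamma=\Gamma'$.

If $\Gamma$ is trivial, then (b) says that $M$ is smooth, which is false. So by Proposition~\ref{refl}, $\Gamma=\{1,\gamma\}$, and $(r,k)$ is $(2,3)$ or $(3,2)$. The proof of that Proposition shows that $T$ contains the orthogonal complement of a sublattice of rank at most $2$ in $\Lambda$. Hence $T$ contains a unimodular hyperbolic plane, with standard isotropic basis $e,f$.

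Let $X^s\subset X$ be the stable locus. By (a) and Lemma~\ref{models}, it is simply connected, and its complement has codimension at least $6$. We claim that the fixed locus of $\gamma$ in $X^s$ is connected.

A component of codimension at least $4$ would give singular points of $X/\Gamma$ which are $\Q$-factorial and terminal. These would survive in $Y$. So all components have codimension $2$. Suppose that there are two of them, and let $D_1,D_2\subset Y$ be the exceptional divisors over them. The intersection $D_1\cap D_2$ lies over a set of dimension at most $2N-6$, so
$$
\int_YD_1^2D_2^2h^{2N-4}=0.
$$
For the Beauville--Bogomolov form $q$ of $Y$, we have $q(h)>0$ and $q(h,D_i)=0$, hence $q(D_i)<0$. By the Fujiki relation, the integral is a positive multiple of $q(D_1)q(D_2)+2q(D_1,D_2)^2>0$. This contradiction proves the claim.

Now let $x\in T$. Since $H^1(X^s,\Z)=0$ and $H^3(\Gamma,\Z)=0$, the class $x$ lifts to the equivariant cohomology of $X^s$. So it is the Chern class of a $\Gamma$-equivariant topological line bundle. The fixed locus is connected. After twisting by a character, we may therefore assume that $\gamma$ acts trivially on the fibers over all fixed points. Then the bundle descends to $X^s/\Gamma$. The complement of $\pi^{-1}(X^s/\Gamma)$ in $Y$ has codimension at least $2$. We conclude that the class $\bar x\in H^2(Y,\Q)$ induced by $x$ is integral.

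Take $x_n=e+nf$, $n\in\Z$, so that $\langle x_n,x_n\rangle=2n$. The map $X\to X/\Gamma$ has degree $2$, so \eqref{fujiki} gives
$$
\frac1{(2N)!}\int_Y\bar x_n^{2N}=\frac{n^N}{2\cdot N!}.
$$
In particular, $q(\bar x_n)$ is proportional to $n$. By Fujiki's theorem on characteristic classes,
$$
\chi(n)=\int_Y\exp(\bar x_n)\,{\rm td}(Y)
$$
is a polynomial in $q(\bar x_n)$. So it is a polynomial in $n$ with leading term $n^N/(2\cdot N!)$, and its $N$-th finite difference equals $\frac12$. But $\chi(n)$ is an integer for every $n$, by the index theorem. This is a contradiction.
\end{proof}

\section{Automorphisms trivial on cohomology}\label{aut.sec}

We finally prove Proposition~\ref{aut}. The strategy is to deform $M$ to a family of Jacobians. It was used by Mongardi and Wandel \cite{MW} for O'Grady's manifolds, and by Denisi and Onorati \cite{DO} for singular moduli spaces. We only need an upper bound, and we give a direct proof of it.

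\begin{proof}[Proof of Proposition~\ref{aut}]
The group $\Aut_0(M)$ is finite, since it preserves an ample class and $M$ has no vector fields. It is also constant in locally trivial projective families over a smooth curve, by the argument of \cite[Theorem 2.1]{HT}. Indeed, the relative group scheme of polarized automorphisms is unramified. It is finite by the Matsusaka--Mumford theorem, because the fibers have canonical singularities and are not uniruled. An automorphism which is trivial on $H^2$ acts trivially on the base of the universal locally trivial deformation, by the local Torelli theorem \cite{BL}. So it extends to the neighboring fibers.

By (a), we may therefore assume that $\Pic S=\Z H$, with $H^2=2k-2$, and that $v=r(0,H,1)$. The group $\Aut S$ is trivial for $k\geq3$ and has order $2$ for $k=2$. We will embed $\Aut_0(M)$ into it.

The divisor $rH$ is very ample, so the smooth curves $C\in|rH|$ are not hyperelliptic. The support map $M\to|rH|$ is a Lagrangian fibration. Its fiber over $C$ is a torsor under the Jacobian $J(C)$, and line bundles on $M$ restrict to multiples of the theta class. An element $\gamma\in\Aut_0(M)$ preserves this fibration and induces isomorphisms of polarized Jacobians $J(C)\to J(\gamma C)$.

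By the Torelli theorem for curves, such an isomorphism is $\pm\phi_*$ for a unique sign and a unique isomorphism $\phi:C\to\gamma C$. Applied to the generic curve, this gives a birational automorphism of the universal curve over $|rH|$. The universal curve is a projective bundle over $S$, and $S$ is not uniruled. So this automorphism descends to $S$. We obtain a homomorphism $\Aut_0(M)\to\Aut S$.

Let $\gamma$ be in its kernel. Then $\gamma C=C$ and $\phi=\id$. The sign is $+$ because $\gamma$ is symplectic. So $\gamma$ is the translation by a torsion point of the generic Jacobian. If $\gamma\neq\id$, this gives a non-zero monodromy invariant class in $H^1(C,\Z/p\Z)$ for some prime $p$. By the Picard--Lefschetz formula, such a class is zero on all vanishing cycles. These generate $H_1(C,\Z)$, since $H_1(S,\Z)=0$. Hence $\gamma=\id$.
\end{proof}

We close with a remark on the scope of Theorem~\ref{main}. It forbids Galois rational maps from $M$ to a hyperk\"ahler manifold, and the direction of the map matters. On the surface just considered, the moduli space with the primitive vector $(0,rH,1)$ is smooth. Raising line bundles to the $r$-th power gives a dominant rational map from it to a singular moduli space of type \eqref{setup}.

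It is natural to ask whether $M$ admits any generically finite dominant rational map to a hyperk\"ahler manifold, Galois or not. We do not know. Our proof does not apply to this question, because the Galois closure of such a map need not be birational to a symplectic variety.

\end{document}
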